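# A short proof of triviality for the two-dimensional stochastic nonlinear wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh, Okamoto and Robert proved that solutions of the unrenormalized damped cubic wave equation on $\mathbb T^2$, driven by truncated space-time white noise, tend to zero as the truncation is removed. We give a short, self-contained proof of the full theorem. Its core is the energy inequality for a harmonic oscillator, the Hölder and Sobolev inequalities, and one covariance computation. It uses neither hypercontractivity nor a fractional Leibniz rule. The same lemma gives their weak-noise theorem. It also gives triviality for deterministic initial data, a case their argument does not cover.

## 1. Introduction

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, $e_n=(2\pi)^{-1}e^{in\cdot x}$ and $\langle n\rangle=(1+|n|^2)^{1/2}$. Let $P_N$ be the projection onto frequencies $|n|\le N$, let $\xi$ be a space-time white noise, and let $(\alpha_N)$ be a bounded real sequence. Consider

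$$\partial_t^2u_N+\partial_tu_N-\Delta u_N+u_N^3=\alpha_NP_N\xi. \tag{1}$$

Given $(v_0,v_1)\in H^1\times L^2$ and $\lambda>0$, take the initial data

$$(u_N,\partial_tu_N)|_{t=0}=(v_0,v_1)+\frac{\alpha_N}{\sqrt2}\sum_{|n|\le N}\Big(\frac{g_n}{\omega_n},\,g_n'\Big)e_n,\qquad \omega_n=\sqrt{\lambda+|n|^2}. \tag{2}$$

Here $g_n,g_n'$ are standard complex Gaussians. They are independent of $\xi$, and of each other apart from the conditions $g_{-n}=\overline{g_n}$ and $g'_{-n}=\overline{g'_n}$.

Throughout, $(v_0,v_1)$, $T>0$ and $\varepsilon>0$ are arbitrary. The space $H^{-\varepsilon}([0,T];H^{-\varepsilon})$ carries the restriction norm from $H^{-\varepsilon}(\mathbb R;H^{-\varepsilon}(\mathbb T^2))$.

The main theorem of Oh, Okamoto and Robert [OOR, Theorem 1.1] is the following.

**Theorem A (strong noise).** *Suppose that $\alpha_N\ne0$ and $\alpha_N^2\log N\to\infty$. Let $\lambda=\lambda_N$ be the unique positive solution of*

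$$\lambda=\frac{3\alpha_N^2}{8\pi^2}\sum_{|n|\le N}\frac1{\lambda+|n|^2}. \tag{3}$$

*Then $\lambda_N\to\infty$. For each $N$, problem (1)–(2) almost surely has a unique solution $u_N\in C([0,T];H^{-\varepsilon})$, and $u_N\to0$ in probability in $H^{-\varepsilon}([0,T];H^{-\varepsilon})$.*

Its companion is [OOR, Theorem 1.3].

**Theorem B (weak noise).** *Suppose that $\alpha_N^2\log N\to\kappa^2<\infty$, and let $\lambda=1$. Then (1)–(2) almost surely has a unique solution $u_N$. It converges in probability in $C([0,T];H^{-\varepsilon})$ to the solution $w$ of*

$$\partial_t^2w+\partial_tw-\Delta w+\tfrac{3\kappa^2}{4\pi}w+w^3=0,\qquad (w,\partial_tw)|_{t=0}=(v_0,v_1).$$

Uniqueness must refer to a class in which $u_N^3$ is defined. In [OOR] it is proved among solutions that differ from the linear stochastic solution by an element of $C([0,T];H^1)\cap C^1([0,T];L^2)$. We prove existence in that class, and uniqueness in the larger class $C([0,T];L^6)$.

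### Previous work

Triviality was proved by Albeverio, Haba and Russo [AHR] for wave equations with bounded nonlinearity. It was proved by Hairer, Ryser and Weber [HRW] for the Allen–Cahn equation, and by Oh, Pocovnicu and Tzvetkov [OPT] for a cubic wave equation with random data.

To my knowledge, the proofs of Theorems A and B in [OOR] are the only ones available. They follow the singular solution theory of [GKO]. The Wick powers of the linear solution are bounded in $W^{-\varepsilon,\infty}$ by hypercontractivity. They are then multiplied by the unknown using fractional product estimates, which rest on the Coifman–Meyer theorem.

### What is new

We show that this theory is unnecessary, because the proof can afford to lose powers of $\lambda$.

The linear solution $z$ has pointwise variance $\lambda/3$. Hölder's inequality therefore bounds $u_N-z$ in $H^1$ by a power of $\lambda$, for as long as $u_N-z$ stays bounded in $L^6$. This crude bound is enough to delete from the nonlinearity all frequencies of $z$ above a larger power of $\lambda$. What remains of $z$ has variance $O(\log\lambda)$. Hölder's inequality then closes the argument, since the mass gains a power of $\lambda$.

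| Ingredient in [OOR] | Replacement here |
|---|---|
| Asymptotics of $\lambda_N$ (Lemmas 2.2, 2.3) | Only $\lambda_N\to\infty$ |
| Hypercontractivity and multiple convolution sums (Lemma 2.5, Proposition 2.6(i)) | A pointwise covariance bound and Parseval |
| Fractional product estimates (Lemma 3.2) | The ordinary product rule |
| Factorization method (Proposition 2.6(ii)) | Nothing for Theorem A; Doob's inequality for Theorem B |
| Oscillatory integral estimates (Lemma 2.7) | One integration by parts |
| Iteration over short intervals (Section 4) | One use of Gronwall's inequality |

We keep several ideas from earlier work: the artificial mass [HRW, OOR], the subtraction of the linear solution [DPD], the energy argument for fixed $N$ [BT], and the fact that the deterministic linear wave vanishes by oscillation [OPT, OOR]. Comparing Wick powers at two cutoffs goes back to Nelson [N]. Logarithmic bounds on low frequencies are also used in [GKOT].

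Sections 2–4 prove Theorem A, and Section 5 proves Theorem B. Section 6, which is not needed for either, proves the following by-product.

**Theorem C (deterministic data).** *Suppose that $\alpha_N^2\log N\to\infty$, and let $u_N$ solve (1) with initial data $(v_0,v_1)$. Then $u_N\to0$ in probability in $L^2([0,T];H^{-\varepsilon})$, and in $C([\delta,T];H^{-\varepsilon})$ for every $0<\delta<T$.*

Remark 1.2(iii) of [OOR] explains why the argument there does not handle such data. A related assertion on $\mathbb T^3$ appears in [OWZ, Remark 1.4(ii)], which refers to [OOR] for details. I know of no earlier proof of Theorem C.

**Notation.** We drop the index $N$. We write $\|\cdot\|_p$ for the $L^p(\mathbb T^2)$ norm, and $C_\tau X$, $L^p_\tau X$ for spaces over $[0,\tau]$. Constants in $\lesssim$ are deterministic and independent of $N$. We use the Sobolev embeddings

$$H^1\subset L^{12},\qquad H^{2/3}\subset L^6,\qquad W^{1,3/2}\subset H^{2/3}.$$

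The last is the dual of $H^{1/3}\subset L^3$, applied to a function and its gradient.

## 2. Set-up

Put $L=\partial_t^2+\partial_t-\Delta+\lambda$.

### 2.1. The energy inequality

Suppose that $a''+a'+\omega^2a=f$. Then $\mathcal E=|a|^2+\omega^{-2}|a'|^2$ satisfies $\mathcal E'\le2\omega^{-1}|f|\sqrt{\mathcal E}$, so

$$\sqrt{\mathcal E(t)}\le\sqrt{\mathcal E(0)}+\int_0^t\omega^{-1}|f|\,ds. \tag{4}$$

Let $\ell$ solve $L\ell=0$ with data $(v_0,v_1)$, and let $If$ solve $L(If)=f$ with zero data. For $\lambda\ge1$ we have $\omega_n\ge\langle n\rangle$ and $\omega_n\ge\lambda^{1/6}\langle n\rangle^{2/3}$. Applying (4) to each Fourier mode and using Minkowski's inequality gives

$$\|\ell\|_{C_TH^1}\lesssim1,\qquad \|If\|_{C_\tau H^{s+1}}\le\|f\|_{L^1_\tau H^s},\qquad \|If\|_{C_\tau H^{2/3}}\le\lambda^{-1/6}\|f\|_{L^1_\tau L^2}. \tag{5}$$

For $0<\lambda<1$ these bounds hold with constants depending on $\lambda$.

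### 2.2. The linear stochastic solution

Let $z$ solve $Lz=\alpha P_N\xi$, with the random part of (2) as data. In the real orthonormal basis of sines and cosines, the coefficients $(q,p)$ of $(z,\partial_tz)$ are centred Gaussian processes, independent for different basis functions. They solve

$$dq=p\,dt,\qquad dp=-(\omega_n^2q+p)\,dt+\alpha\,dW,$$

where $W$ is a standard Brownian motion. By Itô's formula, $(a,b,c)=(\mathbb Eq^2,\mathbb Eqp,\mathbb Ep^2)$ solves

$$a'=2b,\qquad b'=c-\omega_n^2a-b,\qquad c'=\alpha^2-2c-2\omega_n^2b.$$

The initial value $(\alpha^2/(2\omega_n^2),\,0,\,\alpha^2/2)$ is an equilibrium. Hence, for all $t$,

$$\mathbb E\,z(t,x)z(t,x')=\frac{\alpha^2}{8\pi^2}\sum_{|n|\le N}\frac{e^{in\cdot(x-x')}}{\omega_n^2}. \tag{6}$$

### 2.3. Existence and uniqueness for fixed $N$

With $u=z+v$, problem (1)–(2) becomes

$$Lv=\lambda(v+z)-(v+z)^3,\qquad (v,\partial_tv)|_{t=0}=(v_0,v_1). \tag{7}$$

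Almost surely, $z$ is a trigonometric polynomial with continuous coefficients, so it is bounded on $[0,T]\times\mathbb T^2$. Hölder's inequality gives

$$\|f^3-g^3\|_2\lesssim(\|f\|_6^2+\|g\|_6^2)\|f-g\|_6. \tag{8}$$

Thus the right side of (7) is Lipschitz from bounded sets of $H^1$ to $L^2$. Picard iteration gives a solution $(v,\partial_tv)$, continuous in $H^1\times L^2$, for as long as that norm stays bounded.

The energy $E=\int\frac12(|\partial_tv|^2+|\nabla v|^2+\lambda v^2)+\frac14v^4$ satisfies

$$E'\le\int\partial_tv\,\big[\lambda(v+z)+v^3-(v+z)^3\big]\le C\int|\partial_tv|(1+v^2)\le C'(1+E),$$

where $C,C'$ depend on $\lambda$ and $\sup|z|$. So the solution exists on $[0,T]$. Uniqueness in $C_TL^6$ follows from (5), (8) and Gronwall's inequality. The same argument gives a unique $w\in C_TH^1$ in Theorem B.

## 3. Deleting high frequencies

In this section there is no time variable. A *field* is a centred real Gaussian trigonometric polynomial $z$ whose covariance has the form $\mathbb Ez(x)z(x')=K_z(x-x')$. Put

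$$\sigma_z=K_z(0),\qquad F_z(f)=(f+z)^3-3\sigma_z(f+z).$$

Young's inequality and the identity $\mathbb Ez(x)^6=15\sigma_z^3$ give the crude bounds

$$\|F_z(f)\|_2\lesssim\|f\|_6^3+\|z\|_6^3+\sigma_z^{3/2},\qquad \mathbb E\|z\|_6^3\lesssim\sigma_z^{3/2}. \tag{9}$$

**Lemma.** *Let $z=y+h$, where $y$ and $h$ are independent fields. There is a random variable $\Theta\ge0$ with*

$$\mathbb E\Theta\lesssim(1+\sigma_z)^2\,\|K_h\|_2^{1/6}$$

*such that, simultaneously for all $f\in H^1$,*

$$\|F_z(f)-F_y(f)\|_{H^{-1/3}}\lesssim\Theta\,(1+\|f\|_{H^1})^2.$$

*The implied constants are absolute.*

*Proof.* Let $Z_1=z$, $Z_2=z^2-\sigma_z$ and $Z_3=z^3-3\sigma_zz$. Define $Y_k$ from $y$ in the same way, and put $R_k=Z_k-Y_k$. Then

$$D:=F_z(f)-F_y(f)=3f^2R_1+3fR_2+R_3.$$

Set

$$A=\sum_{k=1}^3\|R_k\|_{H^{-2/3}},\qquad B=\sum_{k=1}^3\|R_k\|_6,\qquad \Theta=A^{1/3}B^{2/3}.$$

*The pathwise bound.* Let $j\in\{0,1,2\}$ and $\phi\in H^1$. The product rule and Hölder's inequality, with $\frac23=\frac12+\frac1{12}+\frac1{12}$, give

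$$\|f^j\phi\|_{H^{2/3}}\lesssim\|f^j\phi\|_{W^{1,3/2}}\lesssim\|f\|_{H^1}^j\|\phi\|_{H^1}.$$

By duality, $\|D\|_{H^{-1}}\lesssim A(1+\|f\|_{H^1})^2$. By Hölder's inequality, $\|D\|_2\lesssim B(1+\|f\|_{H^1})^2$. Now use $\|D\|_{H^{-1/3}}\le\|D\|_{H^{-1}}^{1/3}\|D\|_2^{2/3}$.

*The expectation.* Each $Z_k(x)$ is $\sigma_z^{k/2}$ times a fixed polynomial in one standard Gaussian. The same holds for $Y_k(x)$, with $\sigma_y\le\sigma_z$. Hence $\mathbb EB\lesssim(1+\sigma_z)^{3/2}$.

For centred jointly Gaussian $X,X'$ we have

$$\mathbb E\big[e^{aX-a^2\mathbb EX^2/2}\,e^{bX'-b^2\mathbb EX'^2/2}\big]=e^{ab\,\mathbb EXX'}.$$

Moreover, $Z_k/k!$ is the coefficient of $a^k$ in $e^{az-a^2\sigma_z/2}$, and likewise for $Y_k$. Compare coefficients of $a^kb^k$ and use $\mathbb Ez(x)y(x')=K_y(x-x')$. This gives

$$\mathbb ER_k(x)R_k(x')=\Gamma_k(x-x'),\qquad \Gamma_k=k!\,(K_z^k-K_y^k).$$

Since $|K_y|,|K_z|\le\sigma_z$ and $K_z-K_y=K_h$, we have $|\Gamma_k|\lesssim\sigma_z^{k-1}|K_h|$ pointwise. By Cauchy–Schwarz, Parseval and $\sum\langle n\rangle^{-8/3}<\infty$,

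$$\mathbb E\|R_k\|_{H^{-2/3}}^2=2\pi\sum_n\langle n\rangle^{-4/3}\,\widehat{\Gamma_k}(n)\lesssim\|\Gamma_k\|_2\lesssim(1+\sigma_z)^2\|K_h\|_2.$$

Thus $\mathbb EA\lesssim(1+\sigma_z)\|K_h\|_2^{1/2}$. Finally, $\mathbb E\Theta\le(\mathbb EA)^{1/3}(\mathbb EB)^{2/3}$. ∎

## 4. Proof of Theorem A

The right side of (3) decreases from $\infty$ to $0$ as $\lambda$ runs over $(0,\infty)$, so (3) has a unique positive solution. If $\lambda_N\le C$ along a subsequence, then (3) gives $\alpha_N^2\log N\lesssim1$ along it, a contradiction. Hence $\lambda_N\to\infty$.

Existence and uniqueness of $u_N$ were shown in §2.3. From now on $N$ is large.

By (3) and (6), $3\sigma_z=\lambda$ at every time. So (7) reads $Lv=-F_z(v)$, and

$$u=z+\ell+V,\qquad V:=v-\ell=-IF_z(v).$$

We show that each of the three terms tends to zero.

**Step 1: a likely event.** Let $M=\lambda^{48}$, $y=P_Mz$ and $h=z-y$. At each time these are independent fields. By (6) and the boundedness of $\alpha$,

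$$\sigma_y\lesssim\log\lambda,\qquad \|K_h\|_2\lesssim\Big(\sum_{|n|>M}|n|^{-4}\Big)^{1/2}\lesssim\lambda^{-48}. \tag{10}$$

The Lemma gives $\Theta(t)$, continuous in $t$ by its definition, with $\mathbb E\Theta(t)\lesssim\lambda^{-6}$. By (9) and Markov's inequality, with probability tending to one,

$$\int_0^T\|z\|_6^3\,dt\le\lambda^2,\qquad \int_0^T\|y\|_6^3\,dt\le\lambda^{1/12},\qquad \int_0^T\Theta\,dt\le\lambda^{-5}. \tag{11}$$

**Step 2: the nonlinear term.** Assume (11). Let $\tau$ be the largest time in $[0,T]$ with $\|V\|_{C_\tau H^{2/3}}\le1$. Then $\|v\|_{C_\tau L^6}\lesssim1$, so (5) and (9) give

$$\|v\|_{C_\tau H^1}\lesssim1+\|F_z(v)\|_{L^1_\tau L^2}\lesssim\lambda^2. \tag{12}$$

Now write $F_z=F_y+(F_z-F_y)$ and apply (5). Use (9) for the first part, and the Lemma with (12) for the second:

$$\begin{aligned}\|V\|_{C_\tau H^{2/3}}&\le\lambda^{-1/6}\|F_y(v)\|_{L^1_\tau L^2}+\|F_z(v)-F_y(v)\|_{L^1_\tau H^{-1/3}}\\&\lesssim\lambda^{-1/6}\lambda^{1/12}+\lambda^{-5}\lambda^4\lesssim\lambda^{-1/12}.\end{aligned} \tag{13}$$

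For large $N$ this is less than $1$, so $\tau=T$ by continuity. Hence $V\to0$ in probability in $C_TH^{2/3}$.

**Step 3: the linear terms.** By (6) and dominated convergence,

$$\mathbb E\|z\|_{L^2_TH^{-\varepsilon}}^2\lesssim\sum_{n\in\mathbb Z^2}\frac{\langle n\rangle^{-2\varepsilon}}{\lambda+|n|^2}\longrightarrow0.$$

The equation $L\ell=0$ says that $\ell=\partial_t\Phi$, where $\Phi=-(\lambda-\Delta)^{-1}(\partial_t\ell+\ell)$. By (4), $\|\Phi\|_{C_TL^2}\lesssim\lambda^{-1/2}$. Integrating by parts,

$$\Big\|\int_0^Te^{-i\theta t}\ell(t)\,dt\Big\|_2\lesssim\langle\theta\rangle\lambda^{-1/2}\qquad(\theta\in\mathbb R).$$

So $\mathbf 1_{[0,T]}\ell\to0$ in $H^{-2}(\mathbb R;L^2)$. This function is bounded in $L^2(\mathbb R;L^2)$, so by interpolation it tends to zero in $H^{-\varepsilon}(\mathbb R;L^2)$.

Therefore $\mathbf 1_{[0,T]}u\to0$ in probability in $H^{-\varepsilon}(\mathbb R;H^{-\varepsilon})$. This proves Theorem A. ∎

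## 5. Proof of Theorem B

Now $\lambda=1$ and $\alpha\to0$. By (6),

$$3\sigma_z\to\mu:=\frac{3\kappa^2}{4\pi},\qquad \|K_z\|_2\lesssim\alpha^2\to0.$$

**The term $z$.** For a mode $(q,p)$ as in §2.2, the quantity $\mathcal E=q^2+\omega_n^{-2}p^2$ satisfies

$$d\mathcal E=\omega_n^{-2}(\alpha^2-2p^2)\,dt+2\alpha\,\omega_n^{-2}p\,dW.$$

Let $\rho=\mathbb E\mathcal E(0)+\alpha^2\int_0^T\omega_n^{-2}dt$. Then $\mathbb E\mathcal E(t)\le\rho$ on $[0,T]$, so the martingale term has second moment at most $4\rho^2$. Doob's inequality gives

$$\mathbb E\sup_{t\le T}q(t)^2\le5\rho. \tag{14}$$

Here $\rho=(1+T)\alpha^2\langle n\rangle^{-2}$. Summing over modes, $\mathbb E\|z\|_{C_TH^{-\varepsilon}}^2\lesssim\alpha^2\to0$ for every $\varepsilon>0$.

**The term $V:=v-w$.** Let $G(a)=a^3-a$. Subtracting the equations for $v$ and $w$ gives

$$V=-I\big[G(w+z+V)-G(w+z)+r\big],$$

where

$$r=F_z(w)-F_0(w)+(3\sigma_z-\mu)w+(3\sigma_z-1)z.$$

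The Lemma with $y=0$ and the bounds above show that $\mathbb E\|r\|_{L^1_TH^{-1/3}}\to0$.

Let $\tau$ be the largest time in $[0,T]$ with $\|V\|_{C_\tau H^{2/3}}\le1$. By (5) and (8), for $t\le\tau$,

$$\|V(t)\|_{H^{2/3}}\le\|r\|_{L^1_TH^{-1/3}}+C\int_0^t(1+\|z\|_6^2)\|V\|_{H^{2/3}}\,ds.$$

Gronwall's inequality yields

$$\|V\|_{C_\tau H^{2/3}}\le\|r\|_{L^1_TH^{-1/3}}\exp\Big(C\int_0^T(1+\|z\|_6^2)\,dt\Big).$$

The exponent has bounded expectation, because $\sigma_z$ is bounded. So the right side tends to zero in probability. By continuity, $\tau=T$ with probability tending to one, and $V\to0$ in probability in $C_TH^{2/3}$. Since $u-w=z+V$, Theorem B follows. ∎

## 6. Proof of Theorem C

Existence and uniqueness follow as in §2.3. For the limit we use an increasing mass. Put

$$\lambda=\frac{3\alpha^2}{8\pi^2}\sum_{|n|\le N}\langle n\rangle^{-2}\to\infty,\qquad m(t)=1+\lambda(1-e^{-t}).$$

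Redefine $L=\partial_t^2+\partial_t-\Delta+m(t)$ and $\omega_n(t)^2=m(t)+|n|^2$, and define $\ell$ and $I$ accordingly. Let $z$ solve $Lz=\alpha P_N\xi$ with zero data. We may assume $\varepsilon\le1$.

Since $\omega_n$ increases, differentiating the factor $\omega_n^{-2}$ in $\mathcal E$ adds a nonpositive term. So (4), (14) and the first two bounds in (5) remain valid. The third becomes

$$\|If\|_{C_\tau H^{2/3}}\le\|m^{-1/6}f\|_{L^1_\tau L^2}.$$

On $[0,T]$ we have $m(t)\gtrsim\lambda t$, so $\int_0^Tm^{-s}dt\lesssim\lambda^{-s}$ for $0<s<1$. From (14) and $\omega_n^2\ge m^{\varepsilon/2}\langle n\rangle^{2-\varepsilon}$ we obtain

$$\mathbb Eq(t)^2\lesssim\langle n\rangle^{-2},\qquad \mathbb E\|z\|_{C_TH^{-\varepsilon}}^2\lesssim\lambda^{-\varepsilon/2}\quad(0<\varepsilon\le1). \tag{15}$$

**Step 1: the mass matches the variance.** The mode with constant mass $1$, zero data and the same noise as $q$ is

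$$\tilde q(t)=\frac\alpha\nu\int_0^te^{-(t-s)/2}\sin(\nu(t-s))\,dW(s),\qquad \nu^2=\langle n\rangle^2-\tfrac14.$$

By the Itô isometry,

$$\mathbb E\tilde q(t)^2=\frac{\alpha^2}{2\nu^2}\int_0^te^{-s}(1-\cos2\nu s)\,ds=\frac{\alpha^2(1-e^{-t})}{2\langle n\rangle^2}+O(\langle n\rangle^{-3}).$$

Applying (4) to $q-\tilde q$, with $f=-(m-1)\tilde q$, gives $\|q(t)-\tilde q(t)\|_{L^2(\Omega)}\lesssim\lambda\langle n\rangle^{-2}$. Together with (15), this shows that

$$\Big|\mathbb Eq(t)^2-\frac{\alpha^2(1-e^{-t})}{2\langle n\rangle^2}\Big|\lesssim\min\big(\langle n\rangle^{-2},\,\lambda\langle n\rangle^{-3}\big).$$

Now $\sigma_z$ is $(2\pi)^{-2}$ times the sum of $\mathbb Eq^2$ over all modes. Hence $\gamma:=3\sigma_z-m=O(\log\lambda)$, uniformly on $[0,T]$.

**Step 2: the nonlinear term.** Write $u=z+v$ and $v=\ell+V$. Then

$$V=-I\big[F_z(v)+\gamma(v+z)\big].$$

Define $y,h,\Theta,\tau$ as in Section 4. We have $\sigma_z\lesssim\lambda$ by Step 1, and (10) holds by (15). So, with probability tending to one, the first and third bounds in (11) hold, and also

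$$\int_0^Tm^{-1/6}\|y\|_6^3\,dt\le\lambda^{-1/12},\qquad \|\gamma z\|_{L^1_TH^{-1/3}}\le\lambda^{-1/13}.$$

The last bound uses (15) with $\varepsilon=1/3$.

On this event $\|\gamma(v+z)\|_{L^1_\tau L^2}\lesssim\lambda^{2/3}\log\lambda$, so (12) still holds. Estimate (13) becomes

$$\|V\|_{C_\tau H^{2/3}}\le\big\|m^{-1/6}(F_y(v)+\gamma v)\big\|_{L^1_\tau L^2}+\|F_z(v)-F_y(v)+\gamma z\|_{L^1_\tau H^{-1/3}}\lesssim\lambda^{-1/13}.$$

As before, $V\to0$ in probability in $C_TH^{2/3}$.

**Step 3: the term $\ell$.** We use the classical adiabatic invariant of an oscillator. Fix a real mode $a$ of $\ell$, of frequency $n$, and write $a=e^{-t/2}b$. Then $b''+Qb=0$ with $Q=\omega_n^2-\frac14$. Put

$$\beta=Q^{-1/2},\qquad J=\beta^{-1}b^2+\beta\,b'^2\ge2|bb'|.$$

Differentiation gives $J'=\beta'(bb')'$, that is,

$$(J-\beta'bb')'=-\beta''bb'.$$

Since $Q\gtrsim\lambda t$ and $|Q'|,|Q''|\le\lambda$, we have $|\beta'|+|\beta''|\lesssim\lambda^{-1/2}t^{-5/2}$ on $(0,T]$. Let $t_0=\lambda^{-1/6}$. For large $N$ we have $t_0<\delta$, and $|\beta'|+|\beta''|\le1$ on $[t_0,T]$. On that interval $J-\beta'bb'$ is comparable to $J$, and Gronwall's inequality gives $J(t)\lesssim J(t_0)$.

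By (4), $J(t_0)\lesssim Q(t_0)^{1/2}\mathcal E(0)$. Since $a^2\le\beta J$,

$$\sup_{\delta\le t\le T}a(t)^2\lesssim\Big(\frac{\langle n\rangle^2+\lambda^{5/6}}{\lambda\delta}\Big)^{1/2}\mathcal E(0)\longrightarrow0.$$

Also $a(t)^2\le\mathcal E(0)$, which is independent of $N$ and summable over the modes. By dominated convergence, $\ell\to0$ in $C([\delta,T];L^2)$ for every $\delta$. As $\ell$ is bounded in $C_TL^2$, it also tends to zero in $L^2_TL^2$.

Together with (15) and Step 2, this proves Theorem C. ∎
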